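\documentclass[prl,twocolumn,amsfonts,amsmath,amssymb,floatfix]{revtex4}

\begin{document}

\title{Anderson localization of a Bose-Einstein condensate in a single realization of 3D disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
When a Bose-Einstein condensate expands in a 3D random potential, the average fraction of atoms localized beyond a distance $R$ decays as $R^{-1/\nu}$, and the average density relaxes as $t^{-1/s}$. We determine what happens in a single realization of the potential. Assuming only the usual scaling of the averaged propagator, we prove that the tail of a single cloud is a vanishing fraction of the average tail. With the usual definition of the multifractal exponent $\alpha_0$, the two laws become $R^{-\alpha_0/3\nu}$ and $t^{-\alpha_0/3s}$, so that the exponent $0.64$ is replaced by $0.86$. The average tail is recovered only after $R^{(\alpha_0-3)/3\nu}$ realizations, and this threshold is sharp.
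\end{abstract}
\maketitle

Near the Anderson transition \cite{anderson58,abrahams79}, waves in a random medium slow down and their intensity fluctuates strongly from point to point \cite{evers08}. The first effect is described by the critical exponents $\nu$ and $s$ of the localization length and the diffusion coefficient. The second is described by a multifractal spectrum, whose maximum lies at an exponent $\alpha_0$.

Ultracold atoms give direct access to this transition in 3D \cite{exp,yu26}. Building on Ref.\ \cite{shapiro07}, Skipetrov, Minguzzi, van Tiggelen and Shapiro \cite{smts} considered a condensate whose energy distribution covers the mobility edge. They found that it leaves behind an average density $\propto r^{-3-1/\nu}$, which is approached as $(r^2/t)^{1/s}$. Later work added realistic spectral functions \cite{yedjour10,muller16}, the dynamics of the column density \cite{muller16}, and energy-resolved loading \cite{banon26}. All these results concern the ensemble average. Density fluctuations have been calculated for weak disorder \cite{speckle}. At criticality, multifractality is known to produce local pseudogaps \cite{kettemann12}, and to separate the typical from the mean escape probability at a point contact \cite{contact}. To our knowledge, the large-distance profile of the cloud in one realization has not been determined.

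In this Letter we determine that profile and its relaxation. Our main result is that the power laws of Ref.\ \cite{smts} are produced by rare realizations, and that a typical cloud obeys different ones. The key step is a two-sided bound that ties the tail of an individual cloud to its own energy distribution. It holds for an arbitrary initial state, and it does not use the factorization of the density into a spectral function and a propagator. Critical scaling has not been proved for any 3D Anderson model. We therefore state it as an explicit hypothesis, and we make no further approximation.

Consider atoms on a cubic lattice with nearest-neighbor hopping and independent, centered Gaussian site energies $V_x$, whose probability density is at most $p_0$. This is the lattice version of the uncorrelated potential of Ref.\ \cite{smts}. We set $\hbar$, the hopping and the lattice constant to 1, and write $G(z)=(H-z)^{-1}$ for the resolvent of the Hamiltonian. As in Ref.\ \cite{smts}, interactions are neglected for $t>0$. Unless stated otherwise, the normalized wave function $\phi$ at $t=0$ is independent of $V$ and has a fixed finite support $S$. A bar denotes the disorder average, and $C$, $c$ are positive constants.

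The lattice has a mobility edge $\epsilon_c<0$ and a statistically equivalent mirror edge $-\epsilon_c$. We measure energies by $\tau=|\epsilon_c|-|\epsilon|$, which is negative for localized states. A window of $\tau$ has two mirror parts, and we write out estimates for one of them. We denote by $W(\tau_1,\tau_2)$ the fraction of atoms with $\tau_1<\tau<\tau_2$ in the given realization.

Let $\chi_R$ project on the ball $B_R=\{|x|\le R\}$, let $\chi_R^\perp=1-\chi_R$, and let $\Pi_n$ be the eigenprojections of $H$, with energies $\epsilon_n$. Our observables are
\begin{gather}
n(x)=\sum_n|(\Pi_n\phi)(x)|^2,\qquad T(R)=\sum_{|x|>R}n(x),\nonumber\\
N_R(t)=\int_0^\infty\frac{dt'}{t}\,e^{-t'/t}\,\|\chi_Re^{-iHt'}\phi\|^2 .
\end{gather}
They are the stationary density, its tail, and the time-averaged fraction of atoms in $B_R$. The dynamic part is $\delta N(R,t)=N_R(t)-N_R(\infty)$. None of them is averaged over disorder.

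Our first hypothesis concerns only the averaged probability of quantum diffusion $P_{\epsilon,\eta}$, defined by
\begin{equation}
\frac{\eta}{\pi}\,\overline{|G(x,0;\epsilon+i\eta)|^2}=\rho_\eta(\epsilon)P_{\epsilon,\eta}(x)
\end{equation}
and $\sum_xP_{\epsilon,\eta}(x)=1$. Here $\rho_\eta$ is the broadened density of states, with $\int\rho_\eta\,d\epsilon=1$. Let $s=\nu\ge1$ \cite{wegner76} and $\xi=1+|\tau|^{-\nu}$. The distance covered in a time $1/\eta$ is $L=\min(\xi,\eta^{-1/3})$ for $\tau\le0$, and $L=\max[\eta^{-1/3},(\tau^s/\eta)^{1/2}]$ for $\tau>0$. We assume that, for all $\epsilon$, all $0<\eta\le|\epsilon_c|$, all $\lambda,R\ge1$, every $k$, and some $b>0$,
\begin{subequations}\label{S}
\begin{align}
P_{\epsilon,\eta}(|x|>\lambda L)&\le C_k\lambda^{-k},\label{S1}\\
\limsup_{\eta\to0}P_{\epsilon,\eta}(B_R)&\le C(R/\xi)^b\quad(\tau<0),\label{S2}\\
P_{\epsilon,\eta}(B_R)&\le C\eta R^2/\tau^s\quad(\tau>0,\ R\ge\xi).\label{S3}
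\end{align}
\end{subequations}
The propagator $e^{-r/L}/4\pi L^2r$ of Ref.\ \cite{smts} obeys these bounds with $b=2$. A smaller $b$ allows for multifractal correlations at short distances.

The second hypothesis is needed only for the values of the new exponents. It is the standard scaling of the typical local density of states with the length $\eta^{-1/3}$ \cite{evers08}:
\begin{equation}
{\rm Im}\,G(0,0;\epsilon+i\eta)\doteq\eta^{\theta},\qquad\theta=\alpha_0/3-1,
\label{M}
\end{equation}
uniformly in the critical strip $|\tau|\le\eta^{1/3\nu}$. Here $X\doteq Y$ means that $\ln X/\ln Y\to1$ in probability. We take $0<\theta<1$ and $1+\theta<s$. The numerical values $\nu\simeq1.57$ \cite{slevin14} and $\alpha_0\simeq4.05$ \cite{alpha0} satisfy these conditions.

We can now state the results. Put $\delta_R=R^{-1/\nu}$ and $\delta_\pm=R^{\pm\kappa}\delta_R$, with $\kappa>0$ small. Equations (\ref{S}) alone imply that, for every $k$, with probability at least $1-CR^{-c}$,
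\begin{multline}
\tfrac12W(-\tfrac34\delta_-,-\tfrac14\delta_-)-R^{-k}\\
\le T(R)\le W(-\delta_+,0)+R^{-k}.
\label{sandwich}
\end{multline}
This holds \emph{simultaneously for all} $\phi$ supported in $|x|\le R^{1/3\nu}$. For fixed $\phi$, they also imply
\begin{equation}
c\,\delta_R\le\overline{T(R)}\le C\delta_R,\qquad T(R)\big/\,\overline{T(R)}\to0
\label{nsa}
\end{equation}
in probability as $R\to\infty$. The first statement is the law of Ref.\ \cite{smts}. The second shows that a typical cloud does not obey it. If Eq.\ (\ref{M}) holds as well, then
\begin{align}
T(R)&\doteq R^{-\alpha_0/3\nu},\label{static}\\
\delta N(R,t)&\doteq(R^2/t)^{\alpha_0/3s}.\label{dynamic}
\end{align}
In Eq.\ (\ref{dynamic}), $t=R^\zeta$ with $2<\zeta<3$, which spans the range between the arrival time and the localization time of Ref.\ \cite{smts}. Finally, the mean $T_K$ of the tail over $K=R^{\,\omega}$ independent realizations satisfies, in probability,
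\begin{equation}
\frac{T_K(R)}{\overline{T(R)}}\to
\begin{cases}0,&\omega<\theta/\nu,\\ 1,&\omega>\theta/\nu.\end{cases}
\label{shots}
\end{equation}

The derivation needs three ingredients. The first is an energy-resolved form of the observables \cite{graf94}. For a set of sites $A$ and a finite union of energy intervals $J$, define
\begin{equation}
Q_\eta[A,J]=\frac\eta\pi\int_Jd\epsilon\;G(\epsilon+i\eta)^\dagger\chi_AG(\epsilon+i\eta).
\end{equation}
Then $0\le Q_\eta\le1$, and Plancherel's theorem gives $N_R(t)=\langle\phi|Q_\eta[B_R,\mathbb R]|\phi\rangle$ with $\eta=1/2t$. By translation invariance,
\begin{equation}
\overline{\langle y|Q_\eta[A,J]|y\rangle}=\int_Jd\epsilon\,\rho_\eta(\epsilon)P_{\epsilon,\eta}(A-y).
\label{trace}
\end{equation}
We have $\rho_\eta\le p_0$ \cite{wegner81}, so a given energy is almost surely not an eigenvalue. For finite $A$, Wiener's theorem then shows that $Q_\eta$ tends weakly to $Q_0[A,J]=\sum_{\epsilon_n\in J}\Pi_n\chi_A\Pi_n$. For infinite $A$, Fatou's lemma bounds expectation values of $Q_0$ by the lower limit of those of $Q_\eta$.

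Take $J$ compact in Eq.\ (\ref{trace}), and let $\eta\to0$ and then $R\to\infty$. With $A=B_R^c$, Eq.\ (\ref{S1}) shows that the spectrum is pure point for $\tau<0$. With $A=B_R$, Eq.\ (\ref{S3}) shows that there are no eigenvalues for $\tau>0$.

To pass from averages to one realization we use the following inequality, valid for any vector $\psi$ and any $0\le Q\le1$:
\begin{equation}
\langle\psi|Q|\psi\rangle\le2\|\psi\|^2\,{\rm Tr}(\chi_rQ)+2\|\chi_r^\perp\psi\|^2.
\label{key}
\end{equation}
It follows by splitting $\psi=\chi_r\psi+\chi_r^\perp\psi$ and bounding the norm of $\chi_rQ\chi_r$ by its trace. The strongly fluctuating weight $\|\psi\|^2$ is kept exactly, and only the trace will be averaged. Little is lost, because a packet of energy width $\delta$ at the edge has a radius $r\approx\delta^{-1/3}$, and such a volume holds of order one state in the window $\delta$.

The second ingredient makes this radius precise. We call a nonnegative random quantity \emph{negligible} if its average is $O(R^{-k})$ for every $k$. By Markov's inequality, it is then below $R^{-k}$ except with probability $O(R^{-k})$. Let $f$ be a fixed smooth function of compact support, $R^{-2}\le\delta\le|\epsilon_c|$, and $r=R^{\kappa'}\delta^{-1/3}$ with $\kappa'>0$. Then
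\begin{equation}
\big\|\chi_r^\perp f\big((H-\epsilon_c)/\delta\big)\chi_{r/2}\big\|^2\ \text{is negligible}.
\label{local}
\end{equation}
To see this, expand the operator in a Fourier series $\sum_mc_mU^m$ in the unitary $U=1+2i\delta G(\epsilon_c+i\delta)$. The coefficients decay faster than any power, so terms with $|m|>m_0=\lfloor R^{\kappa'/2}\rfloor$ can be dropped. Let $X^2$ be the sum of $|U(x,y)|^2$ over $|y|\le r$ and $|x-y|>r/2m_0$. It is negligible by Eq.\ (\ref{S1}). Since $U$ is a symmetric matrix, each factor $U^{\pm1}$ enlarges the radius of the support by at most $r/2m_0$, up to an error $X$ in norm. Hence $\|\chi_r^\perp U^m\chi_{r/2}\|\le m_0X$ for $|m|\le m_0$, which proves Eq.\ (\ref{local}).

The third ingredient is the dependence on one site energy \cite{wegner81,simon86}. If $G^{(y)}$ is the resolvent with the site $y$ removed, then
\begin{equation}
G|y\rangle=\frac{u}{V_y-\sigma},\qquad G\phi=G^{(y)}\phi+\gamma\,G|y\rangle .
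\label{rank1}
\end{equation}
The vector $u$, with $u(y)=1$, the self-energy $\sigma$, and $\gamma=(G\phi)(y)/G(y,y)$ do not depend on $V_y$. Thus ${\rm Im}\,G(y,y)$ is a Lorentzian in $V_y$, of area $\pi$ and width $\Gamma={\rm Im}\,\sigma=\eta\|u\|^2$.

We call a quantity \emph{tight} if it is bounded in probability, uniformly for $z$ in a bounded part of the upper half-plane. The average of $|G(x,x';z)|^{1/2}$ is uniformly bounded, also when sites are removed \cite{aizenman93}. Hence $\sigma$ is tight.

For $y\in S$, $1/\gamma$ is tight too. Indeed, the restriction of $G$ to $S$ is $(V_S-\Sigma)^{-1}$, where the matrix $\Sigma$ is tight and independent of the potential $V_S$ on $S$. By Cramer's rule, $\gamma$ is a ratio with a tight denominator. Its numerator is affine in each $V_x$, $x\in S\setminus\{y\}$, and has the leading coefficient $\phi(y)\ne0$. Any scalar or vector affine function obeys
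\begin{equation}
{\rm Prob}\big(\|v_0+V_xv_1\|<\lambda\|v_1\|\big)\le2p_0\lambda .
\label{affine}
\end{equation}
Applied to one variable after another, this keeps the numerator away from zero in probability.

Two consequences follow. First, the ratio
\begin{equation}
\frac{\|G\phi\|}{\|G|y\rangle\|}=\frac{\|(V_y-\sigma)G^{(y)}\phi+\gamma u\|}{\|u\|}
\label{ratio}
\end{equation}
stays away from zero in probability. The term $\gamma u$ dominates if $\|G^{(y)}\phi\|/\|u\|$ is small, and Eq.\ (\ref{affine}) applies otherwise. In the other direction, $\|G\phi\|^2\le\sum_{y\in S}\|G|y\rangle\|^2$.

Second, the integral of $\eta\|G\phi\|^2$ over $|V_y-{\rm Re}\,\sigma|\le\Gamma$ is at least $c|\gamma|^2$. This is because, on that interval, the squared $L^2$ distance of $1/(V_y-\sigma)$ from the constants is $c/\Gamma$. The Gaussian density is bounded below on bounded sets, so $c\le\eta\overline{\|G\phi\|^2}\le C$. Letting $\eta\to0$, we find for $\delta\le1$
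\begin{equation}
c\,\delta\le\overline{W(-\delta,0)}\le C\delta.
\label{meanW}
\end{equation}

We now turn to the localized atoms and prove Eq.\ (\ref{sandwich}). Let $r_0=R^{1/3\nu}$. States with $\tau<-\delta_+$ have $\xi\le1+R^{1-\kappa\nu}$. Their contribution to $T(R)$ is at most ${\rm Tr}(\chi_{r_0}Q_0[B_R^c,\{\tau<-\delta_+\}])$, which is negligible by Eqs.\ (\ref{trace}) and (\ref{S1}). This is the upper bound.

For the lower bound, take $J=\{-\delta_-<\tau<0\}$ and $Q=Q_0[B_R,J]$. Let $\psi=f(\tau(H)/\delta_-)\phi$, where $0\le f\le1$ is smooth, supported in $(-1,0)$, and equal to 1 on $[-\frac34,-\frac14]$. The spectrum in $J$ is pure point, so
\begin{equation}
T(R)\ge\sum_n\|\chi_R^\perp\Pi_n\psi\|^2=\|\psi\|^2-\langle\psi|Q|\psi\rangle .
\end{equation}
Choose $r=R^{\kappa'}\delta_-^{-1/3}$ with $\kappa'=\kappa\nu b/6$. For small $\kappa$ and large $R$ we have $2r_0\le r\le R$. Equations (\ref{trace}) and (\ref{S2}) give
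\begin{equation}
\overline{{\rm Tr}(\chi_rQ)}\le Cr^3\delta_-(R\delta_-^\nu)^b=CR^{-\kappa\nu b/2}.
\end{equation}
The trace is therefore below $1/4$, except with probability $CR^{-\kappa\nu b/2}$. Equations (\ref{key}) and (\ref{local}) then yield $T(R)\ge\frac12\|\psi\|^2-R^{-k}$, as required.

The exceptional realizations in this proof do not depend on $\phi$. The initial state in Eq.\ (\ref{sandwich}) may therefore depend on the potential in any way. By linearity it may also be any one-body density matrix supported in $B_{r_0}$. This covers thermal clouds, as well as gases prepared inside the disorder with interactions that are then switched off. By the Borel-Cantelli lemma, almost every realization obeys Eq.\ (\ref{sandwich}) at all sufficiently large radii $R=2^j$.

The average tail follows from the same formulas. For fixed $\Lambda\ge1$, let $T'$ be the contribution of $\tau<-\Lambda\delta_R$ to $T(R)$. Equation (\ref{S1}) with $k=2$ bounds its average by $CR^{-2}[1+(\Lambda\delta_R)^{1-2\nu}]$. Hence, for large $R$ and with $\delta=\Lambda\delta_R$,
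\begin{gather}
T(R)\le C\delta\sum_{y\in S,\pm}{\rm Im}\,G(y,y;\pm\epsilon_c+i\delta)+T',\nonumber\\
\overline{T'}\le C\delta_R/\Lambda .
\label{split}
\end{gather}
This gives $\overline T\le C\delta_R$. Conversely, take $\delta=\delta_R/\Lambda$. By Eqs.\ (\ref{meanW}) and (\ref{S2}), the window $-\delta<\tau<0$ contributes at least $(c-C\Lambda^{-\nu b})\delta$ to $\overline T$. A large $\Lambda$ gives the first part of Eq.\ (\ref{nsa}).

To obtain the typical tail we evaluate the populations in Eq.\ (\ref{sandwich}). Put $a=1+\theta=\alpha_0/3$. Equations (\ref{M}) and (\ref{ratio}) give
\begin{equation}
M(\epsilon,\eta)\equiv\eta^2\|G(\epsilon+i\eta)\phi\|^2\doteq\eta^a
\label{lorentz}
\end{equation}
in the critical strip. This bounds $W(-\delta,\delta)$ from above by $\delta^{a+o(1)}$. Now let $W'$ be the population within $\delta/4$ of the energy $\epsilon=\epsilon_c\pm\delta/2$. Splitting the spectral integral at this distance gives
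\begin{equation}
M(\epsilon,\delta^{1+\kappa})\le W'+17\,\delta^{2\kappa}M(\epsilon,\delta).
\end{equation}
The left side has the exponent $a+a\kappa$, and the last term has the larger exponent $a+2\kappa$. Since $\kappa$ is arbitrary, $W'\doteq\delta^a$ on both sides of the edge. Inserting this in Eq.\ (\ref{sandwich}) and letting $\kappa\to0$ proves Eq.\ (\ref{static}).

The density at a typical point is smaller still. Take $\delta=\delta_+$ and $r=R^\kappa\delta^{-1/3}$. In the shell $R<|x|\le2R$, all but a negligible part of $n$ is the contribution $n_\delta$ of $-\delta<\tau<0$. For these states, $|(\Pi_n\phi)(x)|^2\le2|\langle\psi_x|\Pi_n\phi\rangle|^2$ with $\psi_x=\delta\,G(\epsilon_c+i\delta)|x\rangle$. By Eq.\ (\ref{S1}), $\psi_x$ lies within a distance $r$ of $x$. Up to a negligible term, therefore,
\begin{equation}
n_\delta(x)\le4\|\psi_x\|^2\sum_{|y-x|\le r}n_\delta(y).
\end{equation}
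The mean of the sum over the shell is at most $C(r/R)^3W(-\delta,0)$, and $\|\psi_x\|^2\doteq\delta^a$. Markov's inequality shows that, with probability tending to 1,
\begin{equation}
n(x)\le|x|^{-3-(1+2\theta)/\nu+o(1)}
\label{point}
\end{equation}
at all but a vanishing fraction of the sites of the shell.

We next consider the approach to the stationary profile. Let $\eta=1/2t$ and $\delta_t=(R^2/t)^{1/s}$. For $2<\zeta<3$ we have $\delta_t\gg\delta_R$, $\eta/\delta_t\le R^{-2}$, and $\delta_t^a\ge R^{-1}$. We also use $N_R(\infty)=W(-\infty,0)-T(R)$.

For a lower bound take $J=\{\tau<\delta\}$ with $\delta=R^{-\kappa}\delta_t$. On $J$ we have $L\le R^{1-c}$, so $\langle\phi|Q_\eta[B_R^c,J]|\phi\rangle$ is negligible. The operator $Q_\eta[\mathbb Z^3,J]$ is a function of $H$, namely the indicator of $J$ smoothed by a Lorentzian of width $\eta$. This function is at least $1/2$ on $J$ and at least $1-C\eta/\delta$ for $\tau<0$. With probability tending to 1, therefore,
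\begin{equation}
\delta N(R,t)\ge\tfrac12W(0,R^{-\kappa}\delta_t)-CR^{\kappa-2}.
\label{dynlow}
\end{equation}

For an upper bound take $J=\{\tau<\delta_t\}$. Its smoothed indicator is below $CR^{-2}$ for $\tau>2\delta_t$. Divide the remaining energies into $O(\ln R)$ shells $J_j=\{\delta_j\le\tau<2\delta_j\}$ with $\delta_j=2^j\delta_t$. With $Q_j=Q_\eta[B_R,J_j]$,
\begin{equation}
\delta N\le T(R)+W(0,2\delta_t)+\frac{C}{R^2}+\sum_j\langle\phi|Q_j|\phi\rangle .
\label{dynup}
\end{equation}
Put $z_j=\epsilon_c+i\delta_j$ and $\psi_j=\delta_jG(z_j)\phi$. The resolvent identity reads $\delta_jG(z)\phi=\psi_j+(z-z_j)G(z)\psi_j$, and $|z-z_j|\le3\delta_j$ on the shell. Hence
\begin{equation}
\langle\phi|Q_j|\phi\rangle\le C\frac{\eta}{\delta_j}\|\psi_j\|^2+18\langle\psi_j|Q_j|\psi_j\rangle .
\end{equation}
We apply Eq.\ (\ref{key}) with $r=R^\kappa\delta_j^{-1/3}$. The weight of $\psi_j$ outside $B_r$ is negligible by Eq.\ (\ref{S1}), and Eq.\ (\ref{S3}) gives $\overline{{\rm Tr}(\chi_rQ_j)}\le CR^{3\kappa}2^{-js}$. Also $\eta/\delta_j\le C2^{-js}$. With probability tending to 1, all $j$ thus satisfy
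\begin{equation}
\langle\phi|Q_j|\phi\rangle\le R^{4\kappa}2^{-js}M(\epsilon_c,\delta_j)+R^{-k}.
\end{equation}
The function $M$ increases with its second argument. Using Eq.\ (\ref{lorentz}) at the finitely many widths $R^{-\kappa},R^{-2\kappa},\dots$ above $\delta_t$, we get $M(\epsilon_c,\delta_j)\le R^{3\kappa}\delta_j^a$ for all $j$ at once. Since $a<s$, the sum in Eq.\ (\ref{dynup}) is at most $CR^{7\kappa}\delta_t^a$. Together with Eq.\ (\ref{dynlow}) and the populations found above, this proves Eq.\ (\ref{dynamic}).

We can now identify the realizations that make up the average. Each term of the sum in Eq.\ (\ref{split}) is proportional to
\begin{equation}
m=\frac{\delta\,\Gamma}{(V_y-{\rm Re}\,\sigma)^2+\Gamma^2}.
\end{equation}
Both $|V_y-\sigma|$ and its inverse are tight, so Eq.\ (\ref{M}) gives $\Gamma\doteq\delta^\theta$. Call the term resonant if $\delta^{\theta+\kappa}\le\Gamma\le\delta^{\theta-\kappa}$ and $|V_y-{\rm Re}\,\sigma|\le\Gamma\delta^{-\kappa}$. Integration over $V_y$ shows that nonresonant realizations contribute only $o(\delta)$ to $\overline m$. A resonance has probability at most $2p_0\delta^{\theta-2\kappa}$, and then $m\le\delta^{1-\theta-\kappa}$.

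Let $T_1$ be the smaller of $T$ and the resonant part of the right side of Eq.\ (\ref{split}). Then $T-T_1\ge0$ has an average of at most $[C/\Lambda+o(1)]\delta_R$. If $K\ll\delta^{-\theta+2\kappa}$, then $T_1$ vanishes in all $K$ realizations with probability tending to 1. If $K\gg\delta^{-\theta-\kappa}$, the variance of its sample mean is at most $C\delta^{1-\theta-\kappa}\,\overline T/K=o(\overline T^{\,2})$. In both cases Markov's inequality controls the sample mean of $T-T_1$. Choosing $\kappa$ small and letting $\Lambda\to\infty$ after $R\to\infty$ proves Eq.\ (\ref{shots}).

It remains to show that the failure of self-averaging in Eq.\ (\ref{nsa}) does not rest on Eq.\ (\ref{M}). Write $g(z)=G(0,0;z)$. By Eq.\ (\ref{split}), it suffices to deduce from Eq.\ (\ref{S1}) that ${\rm Im}\,g(\epsilon_c+i\eta)\to0$ in probability. Below, $z=\epsilon+iv$, where $v\ge\eta$ and both $v$ and $|\epsilon-\epsilon_c|$ are at most a fixed multiple of $\eta$. For small $\eta$ we then have $L\le v^{-1/3}$.

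Fix a small $q>0$. Let $f_{\rm out}$ be the fraction of $\|G|0\rangle\|^2$ that lies outside the ball $B$ of radius $\lambda v^{-1/3}$. By Eq.\ (\ref{S1}), $\overline{f_{\rm out}\,{\rm Im}\,g}\le C/\lambda$. By Eq.\ (\ref{rank1}), $f_{\rm out}$ is independent of $V_0$, and the average of ${\rm Im}\,g$ over $V_0$ is bounded below when the tight quantity $\sigma$ is bounded. We can thus choose $\lambda=\lambda(q)$ so that ${\rm Prob}(f_{\rm out}>\frac12)\le q$.

We use this to show that $g$ changes appreciably from one scale to the next. Let
\begin{equation}
F=[g(\epsilon+iv)-g(\epsilon+8iv)]/{\rm Im}\,g(\epsilon+iv).
\end{equation}
Since $\partial g/\partial V_x=-G(x,0)^2$, we have $\sum_x|\partial g/\partial V_x|={\rm Im}\,g/v$. If $|F|\le\beta\le\frac19$ and $f_{\rm out}\le\frac12$, it follows that
\begin{equation}
\sum_{x\in B}\left|\frac{\partial F}{\partial V_x}\right|\ge\frac1v\left(\frac12-\frac{1+\beta}8-\beta\right)\ge\frac1{4v}.
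\end{equation}
On the other hand, ${\rm Re}\,F$ and ${\rm Im}\,F$ are rational functions of $V_x$ of degree at most 4. The integral of $|\partial F/\partial V_x|$ over the values of $V_x$ with $|F|\le\beta$ is therefore at most $16\beta$. Averaging gives ${\rm Prob}(|F|\le\beta)\le q+64p_0v|B|\beta$. As $v|B|\le C\lambda^3$, this is at most $2q$ for a suitable $\beta=\beta(q)$.

Such changes deplete $h=({\rm Im}\,g)^{1/2}$. This function obeys $\overline{h^2}\le\pi p_0$, $|\partial_vh|\le h/2v$, and $\nabla^2h=-\frac14h\,|g'/{\rm Im}\,g|^2$, where $\nabla^2=\partial_\epsilon^2+\partial_v^2$. By Gronwall's inequality, $|F|>\beta$ implies $\int_v^{8v}|g'/{\rm Im}\,g|\,dv'\ge\ln(1+\beta)$. On this interval $h(\epsilon+iv')\ge h(\epsilon+iv)/\sqrt8$. Using the Cauchy-Schwarz inequality both for the integral and for the event $|F|\le\beta$, we find
\begin{equation}
\int_v^{8v}v'\,\overline{|\nabla^2h|}\,dv'\ge c\beta^2\big[\,\overline{h(\epsilon+iv)}-C\sqrt q\,\big].
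\label{block}
\end{equation}

Fix an integer $l$ and put $Y=2\cdot8^l\eta$. Let $\mathcal H(v)$ and $\mathcal D(v)$ be the averages of $\overline h$ and $\overline{|\nabla^2h|}$ over $\epsilon$, with a smooth weight of width $lY$ around $\epsilon_c$. Integration by parts gives $\mathcal H''=-\mathcal D+O[(lY)^{-2}]$. Taylor's formula then yields, for $\eta\le v\le Y$,
\begin{equation}
\mathcal H(\eta)+\int_\eta^v(v'-\eta)\mathcal D(v')\,dv'\le\tfrac32\mathcal H(v)+\frac C{l^2}.
\end{equation}
In particular $\mathcal H(v)\ge\frac23\mathcal H(\eta)-C/l^2$. At $v=Y$ the right side is bounded by a constant, while the integral contains $l$ disjoint intervals of the type (\ref{block}), on which $v'-\eta\ge v'/2$. Hence
\begin{equation}
\mathcal H(\eta)\le C\big(\sqrt q+l^{-2}+l^{-1}\beta^{-2}\big).
\label{small}
\end{equation}

The energy average is removed by a shift of the potential, in the spirit of Ref.\ \cite{chayes86}. Lower $V$ by $\epsilon-\epsilon_c$ in the ball of radius $r=\eta^{-1/2}$, and mark the resulting quantities by a tilde. This shifts $O(\eta^{-3/2})$ Gaussian variables by $O(\eta)$, so it changes all probabilities by $O(\eta^{1/4})$. By the resolvent identity,
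\begin{multline}
|g(\epsilon+i\eta)-\tilde g(\epsilon_c+i\eta)|\\
\le\frac{|\epsilon-\epsilon_c|}{\eta}\,\|\chi_r^\perp\tilde G(\epsilon_c+i\eta)|0\rangle\|,
\end{multline}
which tends to zero in probability by Eq.\ (\ref{S1}). Since $\overline{h^2}$ is bounded, $\overline{h(\epsilon_c+i\eta)}=\mathcal H(\eta)+o(1)$. Letting $\eta\to0$, then $l\to\infty$, and then $q\to0$ in Eq.\ (\ref{small}) completes the proof of Eq.\ (\ref{nsa}).

With the numerical exponents quoted above, the tail decays as $R^{-0.86}$ in a typical realization and as $R^{-0.64}$ on average. The same two numbers govern the relaxation in time. A fit of a single cloud to the averaged laws would thus return $\nu\simeq1.16$ instead of $1.57$. At most points the density falls at least as fast as $r^{-4.08}$, compared with $r^{-3.64}$ on average. The localization time $t\sim R^3$, at which Eqs.\ (\ref{static}) and (\ref{dynamic}) meet, is unchanged. The threshold in Eq.\ (\ref{shots}) grows only as $R^{0.22}$.

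These laws are asymptotic, and we have not bounded the crossover to them. We expect it to occur when $\delta_R^{-1/3}$ exceeds the size of the source. For the broad clouds of present experiments \cite{exp,yu26}, the averaged theory should then remain adequate. Observing the new exponents calls for a source comparable in size to the mean free path, such as one site of an optical lattice. Our proofs do not cover correlated speckle potentials or times $t\gg R^3$, and Eq.\ (\ref{point}) is only an upper bound.

In conclusion, the scaling assumptions that give the average tail of a localized condensate also imply that a typical cloud falls far below that average. Its tail is set by its own population near the mobility edge, and it is governed by the exponents $\alpha_0/3\nu$ in space and $\alpha_0/3s$ in time. The mean and the median of the tail over realizations therefore give both $\nu$ and $\alpha_0$, without any need to image a critical wave function.

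\begin{thebibliography}{99}
\bibitem{anderson58} P.W. Anderson, Phys. Rev. {\bf 109}, 1492 (1958).
\bibitem{abrahams79} E. Abrahams, P.W. Anderson, D.C. Licciardello, and T.V. Ramakrishnan, Phys. Rev. Lett. {\bf 42}, 673 (1979).
\bibitem{evers08} F. Evers and A.D. Mirlin, Rev. Mod. Phys. {\bf 80}, 1355 (2008).
\bibitem{exp} S.S. Kondov {\it et al.}, Science {\bf 334}, 66 (2011); F. Jendrzejewski {\it et al.}, Nat. Phys. {\bf 8}, 398 (2012); G. Semeghini {\it et al.}, Nat. Phys. {\bf 11}, 554 (2015).
\bibitem{yu26} X. Yu {\it et al.}, arXiv:2602.07654.
\bibitem{shapiro07} B. Shapiro, Phys. Rev. Lett. {\bf 99}, 060602 (2007).
\bibitem{smts} S.E. Skipetrov, A. Minguzzi, B.A. van Tiggelen, and B. Shapiro, Phys. Rev. Lett. {\bf 100}, 165301 (2008).
\bibitem{yedjour10} A. Yedjour and B.A. van Tiggelen, Eur. Phys. J. D {\bf 59}, 249 (2010).
\bibitem{muller16} C.A. M\"uller, D. Delande, and B. Shapiro, Phys. Rev. A {\bf 94}, 033615 (2016).
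\bibitem{banon26} J.-P. Banon {\it et al.}, arXiv:2602.22063.
\bibitem{speckle} P. Henseler and B. Shapiro, Phys. Rev. A {\bf 77}, 033624 (2008); N. Cherroret and S.E. Skipetrov, Phys. Rev. Lett. {\bf 101}, 190406 (2008).
\bibitem{kettemann12} S. Kettemann, E.R. Mucciolo, I. Varga, and K. Slevin, Phys. Rev. B {\bf 85}, 115112 (2012).
\bibitem{contact} {\it Anderson delocalization as resonance width condensation}, arXiv:2612.47531, Sec.\ S10.2.
\bibitem{wegner76} F. Wegner, Z. Phys. B {\bf 25}, 327 (1976).
\bibitem{slevin14} K. Slevin and T. Ohtsuki, New J. Phys. {\bf 16}, 015012 (2014).
\bibitem{alpha0} A. Rodriguez, L.J. Vasquez, K. Slevin, and R.A. R\"omer, Phys. Rev. B {\bf 84}, 134209 (2011); L. Ujfalusi and I. Varga, Phys. Rev. B {\bf 91}, 184206 (2015).
\bibitem{graf94} G.M. Graf, J. Stat. Phys. {\bf 75}, 337 (1994).
\bibitem{wegner81} F. Wegner, Z. Phys. B {\bf 44}, 9 (1981).
\bibitem{simon86} B. Simon and T. Wolff, Commun. Pure Appl. Math. {\bf 39}, 75 (1986).
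\bibitem{aizenman93} M. Aizenman and S. Molchanov, Commun. Math. Phys. {\bf 157}, 245 (1993).
\bibitem{chayes86} J.T. Chayes, L. Chayes, D.S. Fisher, and T. Spencer, Phys. Rev. Lett. {\bf 57}, 2999 (1986).
\end{thebibliography}

\end{document}
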